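\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Nonexistence of the spreading speed]
{Nonexistence of the spreading speed for the Fisher-KPP equation with time delay and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Fisher-KPP equation with time delay and Stefan free boundaries, an increasing birth function forces every spreading solution to travel at the speed of a semi-wave. We show that this fails for the standard unimodal birth functions. For the Nicholson and Mackey-Glass equations, in a range of parameters with large birth rate $p$ and small Stefan coefficient $\mu$, an open set of solutions advances in pulses with mean speed of order $\mu p^{2/3}$, while every semi-wave has speed $O(\mu p^{1/2})$. For the Mackey-Glass equation with a long delay, the front can follow any prescribed sequence of slow and fast stages. Consequently the spreading speed need not exist, even though the equation is scalar, homogeneous and of KPP type, and the initial data have compact support.
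\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

A basic principle of invasion theory, going back to Fisher \cite{Fisher} and to Kolmogorov, Petrovski and Piskunov \cite{KPP}, is that a localized population in a homogeneous environment spreads at a definite speed. For
\begin{equation}\label{kpp}
u_t=u_{xx}+u(1-u),\quad x\in\R,
\end{equation}
this speed equals $2$ for all nontrivial nonnegative compactly supported initial data; see Aronson and Weinberger \cite{AW}.

The principle survives the introduction of a maturation time $\tau$. Consider
\begin{equation}\label{cauchy}
u_t(t,x)=u_{xx}(t,x)-du(t,x)+f(u(t-\tau,x)),\quad x\in\R,
\end{equation}
where $d$ is the death rate and the birth function $f$ satisfies the KPP condition $f(s)\le f'(0)s$. When $f$ is increasing, the minimal wave speed found by Schaaf \cite{Sc} is the spreading speed \cite{TZ,LZ}. The birth functions most used in applications, those of Nicholson's blowflies equation \cite{GBN} and of the Mackey-Glass equation \cite{MG}, are unimodal, and for them there is no comparison principle. On the whole line this does not affect the speed. One encloses $f$ between two nondecreasing functions with the same derivative at $0$, and the two auxiliary equations have the same linearly determined speed; see \cite{Th,TZ,YCW}.

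Du and Lin \cite{DuLin} described the edges of the population range by free boundaries obeying the Stefan condition. For \eqref{kpp}, a spreading front then moves with the speed of a unique semi-wave, and the solution converges to that semi-wave \cite{DuLin,DuLou,DMZ}. We refer to \cite{DDL,DuMa} for extensions to periodic environments. Sun and Fang \cite{SF} derived the free boundary version of \eqref{cauchy} from an age-structured model. Assuming that $f$ increases and $f(s)/s$ decreases between $0$ and the positive equilibrium $u^*$, they proved that the right front of every spreading solution with initial values in $[0,u^*]$ satisfies
\begin{equation}\label{sfresult}
h(t)-c^*t\to \mbox{const},\qquad h'(t)\to c^*\qquad\mbox{as } t\to\infty,
\end{equation}
where $c^*$ is the speed of the unique semi-wave. A model with mobile juveniles was studied by Du, Fang and Sun \cite{DFS}, also by comparison methods. Since $c^*$ depends on the whole graph of $f$, enclosing a unimodal $f$ between monotone functions now yields two different speeds. This leaves two questions. Does the semi-wave still determine the spreading speed? Is there always a spreading speed?

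In this paper we answer both questions in the negative. The scaling $(t,x)\mapsto(t/\tau,x/\sqrt\tau)$ replaces $(\tau,d,f)$ by $(1,\tau d,\tau f)$ and preserves the Stefan condition. We therefore take $\tau=1$, so that a large $d$ means a delay which is long compared with the adult life span. The problem of \cite{SF} reads
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}-du+f(u(t-1,x)), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\ \ g'(t)=-\mu u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\ \ h'(t)=-\mu u_x(t,h(t)), & t>0,
\end{array}
\right.
\tag{$P$}
\end{equation}
where $u$ is extended by $0$ outside $(g(t),h(t))$. We always assume one of the following:
\[
\begin{array}{lll}
{\bf (F1)} & f(s)=\dfrac{ps}{1+s^n}, & n>8,\ \ d>0;\\[3mm]
{\bf (F2)} & f(s)=pse^{-s}, & 0<d<\ln\frac32;\\[2mm]
{\bf (F3)} & f(s)=pse^{-s}+p^{1/4}(1-e^{-s}),\quad & d>0.
\end{array}
\]
Here {\bf(F1)} is the Mackey-Glass function, with the classical exponent $n=10$ included, {\bf(F2)} is Nicholson's function, and {\bf(F3)} is Nicholson's function with a saturating tail. In each case $f$ is bounded and unimodal, $f(s)/s$ is strictly decreasing, and for $p>d$ there is a unique $u^*>0$ with $f(u^*)=du^*$. Thus monotonicity is the only hypothesis on $f$ in \cite{SF} that is lost.

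Fix $K\ge10$. For $L\ge2$ let $\mathcal X_L$ be the set of $\phi\in C^{1,2}([-1,0]\times[-L,L])$ with
\[
K^{-1}\min\{1,L-|x|\}\le\phi(\theta,x)\le K\min\{1,L-|x|\},\qquad |\phi_x|+|\phi_{xx}|\le K.
\]
Among the functions vanishing at $x=\pm L$, this set is a neighborhood of $\tanh(L-x)\tanh(L+x)$. For $\phi\in\mathcal X_L$ and $\lambda\in[e^{-d},1]$ we impose
\begin{equation}\label{data}
-g(\theta)=h(\theta)=L,\qquad u(\theta,x)=\lambda p^{1/3}\phi(\theta,x),\qquad\theta\in[-1,0].
\end{equation}
These data satisfy the compatible condition $[g(\theta),h(\theta)]\subset[g(0),h(0)]$ of \cite{SF}. A statement is said to hold \emph{for large $p$, small $\mu$ and large $L$} if there is $p_0=p_0(n,K,d)$, and for each $p\ge p_0$ there are $\mu_0,L_0>0$, such that it holds whenever $0<\mu\le\mu_0$ and $L\ge L_0$.

By a semi-wave we mean a pair $(c,q)$, with $c>0$, that solves
\begin{equation}\label{sw}
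\left\{
\begin{array}{ll}
q''-cq'-dq+f(q(z-c))=0,\ \ q(z)>0, & z>0,\\
q(z)=0, & z\le0,\\
\mu q'_+(0)=c,\quad \sup q<\infty.
\end{array}
\right.
\end{equation}
No limit at infinity is required, so oscillating profiles are included.

\begin{thm}\label{thm:sw}{\rm(Semi-waves)}
Problem \eqref{sw} has a solution for every $p>d$ and $\mu>0$. There is $C>0$, independent of $p$ and $\mu$, such that for large $p$ and small $\mu$ every solution satisfies $c\le C\mu p^{1/2}$.
\end{thm}

The actual fronts are much faster.

\begin{thm}\label{thm:pulse}{\rm(Pulsating spreading)}
There is $C=C(n,K,d)$ such that, for large $p$, small $\mu$ and large $L$, every solution of \eqref{p}, \eqref{data} satisfies $u\ge1$ on $[g(t)+1,h(t)-1]$,
\[
C^{-1}\mu p^{2/3}\le\liminf_{t\to\infty}\frac{h(t)}t\le\limsup_{t\to\infty}\frac{h(t)}t\le C\mu p^{2/3},
\]
and $\liminf_{t\to\infty}h'(t)\le C\mu p^{1/2}$. The same estimates hold for $-g$. In case {\bf(F3)} we have in addition $u(t,x)\to u^*$ locally uniformly in $\R$ as $t\to\infty$.
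\end{thm}

Thus both assertions in \eqref{sfresult} fail on an open set of initial data, whichever semi-wave is used. Our main result shows that in general no other number can replace $c^*$.

\begin{thm}\label{thm:main}{\rm(Nonexistence of the spreading speed)}
Assume {\bf(F1)} or {\bf(F3)}, and let $A>1$. There is $d_0=d_0(n,K,A)$ with the following property. For $d\ge d_0$, large $p$, small $\mu$ and large $L$, there is $c_1>0$ such that for every $\phi\in\mathcal X_L$ the solutions of \eqref{p}, \eqref{data} satisfy
\begin{itemize}
\item[(i)] $\limsup_{t\to\infty}h(t)/t\le c_1$ for some $\lambda\in[e^{-d},1]$;
\item[(ii)] $\liminf_{t\to\infty}h(t)/t\ge Ac_1$ for some $\lambda\in[e^{-d},1]$;
\item[(iii)] for uncountably many $\lambda\in[e^{-d},1]$,
\[
0<\liminf_{t\to\infty}\frac{h(t)}t\le c_1<Ac_1\le\limsup_{t\to\infty}\frac{h(t)}t<\infty.
\]
\end{itemize}
\end{thm}

If $\phi$ is even in $x$, then $g=-h$, and neither front has a speed in (iii). In case {\bf(F3)} this happens while $u\to u^*$, so the phenomenon does not require an unstable equilibrium behind the fronts.

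For Fisher-KPP equations on the line, different lower and upper speeds are known to result from a slowly varying medium \cite{GGN} or from suitable infinite tails of the initial data \cite{HN}. Neither cause is present here. Chaotic front motion has been observed numerically in Stefan problems with boundary kinetics from combustion theory; see \cite{FKRT} and the references therein. We know of no earlier result showing that the speed can fail to exist in \eqref{p}.

The exponents have a simple heuristic explanation. When $p$ is large, reproduction is concentrated near the front, where the population is not crowded. If the slope there is $y$, births occur in a layer of width $1/y$ at a total rate of order $p/y$. In a semi-wave this rate balances the flux $y$, so $y$ has order $p^{1/2}$. If instead $y\ll p^{1/2}$, the offspring raise the density near the front to $p/y^2\gg1$ when they mature, and this stops reproduction for one generation. Diffusion then leaves a slope of order $p/y^2$. The cycle closes at $y\sim p^{1/3}$, with flux $p^{2/3}$. Since a part of the old slope persists, successive slopes, divided by $p^{1/3}$, roughly obey
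\[
y_{k+1}\approx e^{-2d}y_k+e^{-d}y_k^{-2},
\]
and this recursion is chaotic for large $d$. The main difficulty is to justify the picture for all time. Between a pulse and a pause there is a transition period during which the solution is only crudely controlled, and we must show that these periods do not grow from one generation to the next. This is done in Proposition \ref{prop:main}.

\begin{remark}\rm
We do not prove Theorem \ref{thm:main} for the unmodified Nicholson function, because our bound on the births behind the front then requires $d<\ln\frac32$, whereas the last part of the proof requires a large $d$. We also make no claim about the measure of the set in (iii), or about the optimality of the restrictions on $n$ and $d$.
\end{remark}

Section 2 contains the well-posedness and a bound on the births away from the fronts. Semi-waves are treated in Section 3. In Section 4 we reduce the dynamics near a front to three rules for a scalar function. These rules are used to prove Theorem \ref{thm:pulse} in Section 5 and Theorem \ref{thm:main} in Section 6.

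\section{Well-posedness and a priori estimates}\label{sec:basic}

\subsection{Notation}
In cases {\bf(F2)} and {\bf(F3)} we put $n=9$. Then in all cases
\begin{equation}\label{fbound}
pf_0(s)\le f(s)\le Cp(1+s)^{1-n}+p^{1/4},\qquad s\ge0,
\end{equation}
where $C=C(n)$, and $f_0$ is $s/(1+s^n)$ or $se^{-s}$.

The dependence of constants on $d$ will matter. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$ and $K$, and $a\lesssim_d b$ if $C$ may also depend on $d$. The notation $O_d(\cdot)$ has the corresponding meaning. A quantity is $o(1)$ if it tends to $0$ as $p\to\infty$ with $n,K,d$ fixed, uniformly in all other variables, and $a\ll b$ means $a/b=o(1)$. Constants $C_p$ may depend on $n,K,d,p$, but not on $\mu,L,\phi,\lambda$ or time.

\subsection{Well-posedness}

\begin{lem}\label{lem:wp}
Let $0<\mu\le1$. Problem \eqref{p}, \eqref{data} has a unique global classical solution. It is positive in $(g(t),h(t))$, and
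\begin{equation}\label{apriori}
u+|u_x|\le C_p,\qquad 0<h'(t),\,-g'(t)\le C_p\mu\quad\mbox{for } t>0.
\end{equation}
Moreover, $(u,g,h)$ depends continuously on $\lambda$, uniformly on bounded time intervals.
\end{lem}

\begin{proof}
On each time interval of length $1$ the birth term is a known, bounded, nonnegative and H\"older continuous function. The local existence and uniqueness proofs in \cite[Theorem 2.1]{DuLin} and \cite[Theorem 2.1]{SF} therefore apply; they make no use of the monotonicity of $f$. The maximum principle and the Hopf lemma give $u>0$ and $g'<0<h'$.

Since $h'\ge0$, the function $\bar u=B(1-e^{-\sqrt d(h(t)-x)})$ satisfies $\bar u_t-\bar u_{xx}+d\bar u\ge dB$. Take
\[
B=\max\big\{\|f\|_\infty/d,\ Kp^{1/3}/(1-e^{-\sqrt d})\big\}.
\]
Then $u\le\bar u$, so $u\le B$ and $h'\le\mu B\sqrt d$. In the same way $-g'\le\mu B\sqrt d$. Local $L^q$ estimates, applied near the fronts in coordinates moving with them, bound $u$ and $u_x$ in a H\"older norm independently of $t$, $\mu$ and $L$. Hence the solution is global and satisfies \eqref{apriori}. Continuous dependence follows from these bounds and uniqueness.
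\end{proof}

\subsection{Births away from the fronts}
From now on, except in Section \ref{sec:sw}, all statements are made for large $p$, small $\mu$ and large $L$.

\begin{lem}\label{lem:wake}
There are $\ell\ge3$ and $\nu\in(\frac14,\frac13)$, depending only on $n$ and $d$, such that for $t\ge-1$,
\[
u(t,\cdot)\ge1\ \mbox{ on }[g(t)+1,h(t)-1],\qquad f(u(t,\cdot))\le p^\nu\ \mbox{ on }[g(t)+\ell,h(t)-\ell].
\]
In case {\bf(F3)}, $u\gtrsim_d p^{1/4}$ on the second interval.
\end{lem}

\begin{proof}
Fix $\epsilon\in(0,\frac12)$ and put $\vartheta=(1-\epsilon)^2e^{-d(1+2\epsilon)}$. In case {\bf(F2)} we choose $\epsilon$ so that $\vartheta>\frac23$. Let $\Gamma(s,x,\xi)$ be the Dirichlet kernel of $\partial_t-\partial_{xx}+d$ on an interval $I$ of length at least $4\ell$, and let
\[
Y_x=\{\xi\in I:\ |\xi-x|\le\ell,\ {\rm dist}(\xi,\partial I)\ge1\}.
\]
Fix $\ell$ so large that, for $s\in[\epsilon,2\epsilon]$,
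\[
(1-\epsilon)\int_{Y_x}\Gamma(1+s,x,\xi)\,d\xi\ge\vartheta\quad\mbox{if }{\rm dist}(x,\partial I)\ge\ell-\tfrac12 .
\]
By the positivity of Dirichlet kernels and their monotonicity in the domain, there is $\eta>0$, independent of $I$, such that for these $s$ and ${\rm dist}(x,\partial I)\ge\frac12$,
\[
(1-\epsilon)\int_{Y_x}\Gamma(1+s,x,\xi)\,d\xi\ge\eta,\qquad
\epsilon\Gamma(s,x,\cdot)\ge\eta\Gamma(1+s,x,\cdot)\ \mbox{ on }Y_x.
\]
Set $s_p=\min_{s\ge1}\{s+\epsilon\eta f(s)\}$. In cases {\bf(F1)}, {\bf(F2)}, {\bf(F3)} we have, respectively,
\[
s_p\gtrsim_d p^{1/n},\qquad s_p\ge(1-o(1))\ln p,\qquad s_p\gtrsim_d p^{1/4}.
\]

By \eqref{apriori} each front moves at most $\frac12$ in two units of time. For $t\le2$, comparison with the linear problem without births on $(-L,L)$ gives $u\gtrsim_d p^{1/3}$ on $[g(t)+1,h(t)-1]$. Now let $t\ge2$, assume that the first assertion holds up to time $t-1$, and take $I=(g(t-2),h(t-2))$. For $x\in I$, comparison gives both
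\begin{align*}
u(t,x)&\ge\frac1\epsilon\int_\epsilon^{2\epsilon}\!\!\int_{Y_x}\Gamma(1+s,x,\xi)\,u(t-1-s,\xi)\,d\xi\,ds,\\
u(t,x)&\ge\int_\epsilon^{2\epsilon}\!\!\int_{Y_x}\Gamma(s,x,\xi)\,f(u(t-1-s,\xi))\,d\xi\,ds.
\end{align*}
The values of $u$ in the integrands are at least $1$. Adding the inequalities with weights $1-\epsilon$ and $\epsilon$, we obtain for ${\rm dist}(x,\partial I)\ge\frac12$ that
\[
u(t,x)\ge s_p\,\frac{1-\epsilon}\epsilon\int_\epsilon^{2\epsilon}\!\!\int_{Y_x}\Gamma(1+s,x,\xi)\,d\xi\,ds\ge\eta s_p\ge1.
\]
The first assertion follows by induction. The same inequality gives $u\ge\vartheta s_p$ on $[g(t)+\ell,h(t)-\ell]$ for $t\ge2$. Together with the bound for $t\le2$, this shows that on that interval
\[
f(u)\lesssim_d p^{1/n},\qquad f(u)\le p^{1-\vartheta+o(1)},\qquad f(u)\le2p^{1/4}
\]
in the three respective cases. The remaining assertions follow.
\end{proof}

\section{Semi-waves}\label{sec:sw}

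We construct semi-waves by shooting, which needs no monotonicity.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:sw}.}
Extend $f$ by $0$ to $(-\infty,0)$. For $c>0$ let $q_c$ solve the differential equation in \eqref{sw} with $q_c=0$ on $(-\infty,0]$ and $(q_c)'_+(0)=c/\mu$. Let $r_-<0<r_+$ be the roots of $r^2-cr-d=0$. The function $w=q_c'-r_-q_c$ satisfies $w'=r_+w-f(q_c(z-c))$. Hence
\begin{gather*}
w(z)=\Theta(c)e^{r_+z}+\int_z^\infty e^{-r_+(\xi-z)}f(q_c(\xi-c))\,d\xi,\qquad
q_c(z)=\int_0^ze^{r_-(z-\xi)}w(\xi)\,d\xi,\\
\mbox{where}\quad\Theta(c):=\frac c\mu-\int_0^\infty e^{-r_+\xi}f(q_c(\xi-c))\,d\xi .
\end{gather*}
Thus $q_c>0$ on $(0,\infty)$ if $\Theta(c)\ge0$, and $q_c$ is bounded if and only if $\Theta(c)=0$. The semi-wave speeds are therefore exactly the zeros of the continuous function $\Theta$.

Since $r_+\ge\sqrt d$, we have $\Theta(c)>0$ for $c>\mu\|f\|_\infty/\sqrt d$. As $c\to0$, the functions $\mu q_c/c$ converge locally uniformly to the solution of
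\[
Q''=dQ-f'(0)\max\{Q,0\},\qquad Q(0)=0,\quad Q'(0)=1,
\]
which changes sign at $\pi/\sqrt{f'(0)-d}$. So $\Theta(c)<0$ for small $c$, and $\Theta$ has a zero.

By the formulas above, every semi-wave satisfies $q\le\|f\|_\infty/d$, $|q'|\le\|f\|_\infty/\sqrt d$ and $c\le\mu\|f\|_\infty/\sqrt d$. Fix $p$ and take any sequence of semi-waves with $\mu\to0$. A subsequence converges in $C^1_{loc}([0,\infty))$ to a bounded solution $q\ge0$ of
\[
q''-dq+f(q)=0,\qquad q(0)=0.
\]
Let $F(s)=\int_0^sf-\frac d2s^2$. Then $\frac12(q')^2+F(q)$ is constant, and $q'\to0$ along a sequence tending to infinity. Therefore $q'(0)^2\le2\max_{s\ge0}F(s)$. It follows that $(c/\mu)^2\le2\max F+1$ for all semi-waves when $\mu$ is small. By \eqref{fbound}, $\max F\le Cp+p^{1/2}/(2d)$, and the theorem follows. \hfill$\Box$

\section{The boundary layer at the front}\label{sec:layer}

\subsection{Rescaling}
Let
\[
P=p^{1/3},\qquad T=P^2,\qquad\alpha=\sqrt d/P,
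\]
and for $t\ge-T$ and $0\le z\le PL$ set
\[
v(t,z)=u\big(t/T,\ h(t/T)-z/P\big).
\]
In these variables the delay is $T$, and $\alpha^2T=d$. Put $S(t,z)=T^{-1}f(v(t-T,z))$ if $t>0$ and $0\le z\le PL$, and $S=0$ otherwise. Let $V$ be the bounded solution of
\[
\left\{
\begin{array}{ll}
V_t=V_{zz}-\alpha^2V+S,\quad V(t,0)=0, & t>0,\ z>0,\\
V(t,z)=v(t,\min\{z,PL\}), & -T\le t\le0,\ z\ge0.
\end{array}
\right.
\]
The equation for $v$ differs from this one by the drift $-P^{-1}h'v_z$ and by a shift of size $P[h(t/T)-h(t/T-1)]$ in the delayed term. By \eqref{apriori},
\[
|(\partial_t-\partial_{zz}+\alpha^2)(v-V)|\le C_p\mu\quad\mbox{for }t>0,\ 0<z<PL.
\]
The maximum principle gives, for all times,
\begin{equation}\label{vV}
|v-V|\le C_p\big(\mu+e^{-\alpha(PL-z)}\big),\qquad0\le z\le PL.
\end{equation}
In particular $|v-V|\le1$ for $z\le\ell P$. By \eqref{fbound} and Lemma \ref{lem:wake},
\begin{equation}\label{Supper}
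S(t+T,z)\le
\begin{cases}
CP(1+V(t,z))^{1-n}+P^{-5/4}, & z\le\ell P,\\
P^{3\nu-2}, & z\ge\ell P,
\end{cases}
\end{equation}
with $C=C(n)$.

Since $n>8$, we can fix $\beta=\beta(n)$ with $\frac1{n-3}<\beta<\frac15$. Define
\begin{gather*}
H=P^\beta,\qquad\Lambda=\ln P,\qquad\sigma=H^4\Lambda^9,\qquad\gamma=P/\Lambda,\\
D=PH\Lambda,\qquad N=\lceil H\Lambda^3\rceil,\qquad W=(N+2)D.
\end{gather*}
These scales satisfy
\begin{equation}\label{scales}
\begin{gathered}
PH^{3-n}\ll1,\qquad H^2\ll\sigma,\qquad H\sigma\le N\sigma\ll\gamma\ll D\ll N\gamma,\\
P\ll W\ll P\sqrt\sigma\ll T.
\end{gathered}
\end{equation}

\subsection{Linear estimates}
The Dirichlet kernel of $\partial_t-\partial_{zz}+\alpha^2$ on the half line is
\[
G(s,z,\xi)=(4\pi s)^{-1/2}e^{-\alpha^2s}e^{-(z-\xi)^2/(4s)}\big(1-e^{-z\xi/s}\big).
\]
Let $\rho(s)=s^{-3/2}e^{-\alpha^2s}$. We shall use the following estimates:
\begin{gather}
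G\lesssim z\xi\rho(s),\qquad G\ge c(B)\,z\xi\rho(s)\quad\mbox{if }z,\xi\le B\sqrt s,\label{G1}\\
\int_0^\infty\sup_{\xi>0}\frac{G(s,z,\xi)}{\xi}\,ds\lesssim1,\label{G2}\\
\int_0^\sigma G\,ds\gtrsim\min\{z,\xi\}\quad\mbox{if }z,\xi\le H,\label{G3}\\
\int_0^\infty G\,ds\le ze^{-\alpha|z-\xi|}.\label{G4}
\end{gather}
Here $c(B)>0$ depends only on $B$, and \eqref{G1} is immediate. For \eqref{G2}, use $G/\xi\lesssim zs^{-3/2}$ when $s\ge z^2$, and $G/\xi\lesssim z^{-1}s^{-1/2}$ when $s\le z^2$. The latter bound is seen by treating $\xi\ge z/2$ and $\xi\le z/2$ separately. For \eqref{G3}, integrate \eqref{G1} over $\frac12\max\{z,\xi\}^2\le s\le\max\{z,\xi\}^2$. The integral in \eqref{G4} equals $(e^{-\alpha|z-\xi|}-e^{-\alpha(z+\xi)})/(2\alpha)$.

We measure the source near the front by its mass and its first moment,
\[
m(t)=\int_0^HS(t,z)\,dz,\qquad M(t)=\int_0^HzS(t,z)\,dz.
\]
A time $t$ is called \emph{quiet} if $M(t)\le1$, and an interval is quiet if all its points are. All $t\le0$ are quiet. Since $S\lesssim P$, splitting the integral at $z=P^{-1/2}$ shows that
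\begin{equation}\label{mquiet}
m(t)\lesssim\sqrt P\quad\mbox{if $t$ is quiet}.
\end{equation}
With $t_+=\max\{t,0\}$, define
\begin{gather*}
j(t)=\lambda(1+t_+/T)^{-1/2}e^{-\alpha^2t_+},\\
J(t,r)=j(t)+\int_{-\infty}^r\rho(t-s)M(s)\,ds\quad(r<t),\qquad J(t)=J(t,t-\sigma).
\end{gather*}
Up to constant factors, $J(t,r)$ is the slope at the front which is produced at time $t$ by the initial data and by the sources near the front before time $r$. Directly from the definitions, for $-T\le r<t\le t'$,
\begin{equation}\label{harnack}
\Big(\frac{t-r}{t'-r}\Big)^{3/2}e^{-\alpha^2(t'-t)}J(t,r)\le J(t',r)\le e^{-\alpha^2(t'_+-t_+)}J(t,r).
\end{equation}

By Duhamel's formula $V=V_0+V_1+V_2$, where the three nonnegative terms come from the initial data, the source in $z\le H$, and the source in $z>H$. For $t\le0$ we put $V_0=V$, which is comparable to $\lambda\min\{z,P\}$. The odd extension of $\min\{z,P\}$ has derivative ${\bf1}_{[-P,P]}$. The heat flow of this indicator function is $\lesssim(1+t/T)^{-1/2}$ everywhere and $\gtrsim(1+t/T)^{-1/2}$ on $[0,P]$. Hence
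\begin{equation}\label{V0}
j(t)\min\{z,P\}\lesssim V_0(t,z)\lesssim j(t)z,\qquad t\ge-T,\ z\ge0.
\end{equation}
Together with \eqref{G1} and $H\le\sqrt\sigma$, this gives
\begin{equation}\label{Vlower}
V(t,z)\gtrsim J(t)z,\qquad t\ge-T,\ 0\le z\le H.
\end{equation}

To control $V_2$ we use the condition
\begin{equation}\label{B}
V(t,z)\ge\kappa z\quad\mbox{for }-T\le t\le t^*,\ 0\le z\le\ell P.
\end{equation}
The constant $\kappa=\kappa(n,K,d)>0$ will be chosen in Section \ref{sec:long}. The constants implicit in $\lesssim$ will not depend on it. If \eqref{B} holds, then \eqref{Supper} shows that for $t\le t^*$,
\begin{equation}\label{crude}
M(t)\lesssim_dP,\qquad S(t,\xi)\lesssim_d\bar S(\xi):=P\xi^{1-n}+P^{3\nu-2}\quad(\xi\ge H).
\end{equation}
Moreover,
\begin{equation}\label{far}
\sup_{z\ge0}\int_H^\infty e^{-\alpha|z-\xi|}\bar S(\xi)\,d\xi\lesssim_dPH^{2-n}+P^{3\nu-1}=o(1).
\end{equation}
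By \eqref{G4} we conclude that
\begin{equation}\label{V2}
V_2(t,z)\le o(1)\,z,\qquad t\le t^*,\ z\ge0.
\end{equation}

\subsection{Three rules for the source}
The next lemma takes the place of the comparison principle.

\begin{lem}\label{lem:rules}
Let $t>-T$. In {\rm(ii)} and {\rm(iii)} assume that \eqref{B} holds with $t^*=t$.
\begin{itemize}
\item[(i)] There is $C_0=C_0(n,K)$ such that
\[
M(t+T)\le\frac{C_0P}{J(t)^2}+\frac12,\qquad m(t+T)\le\frac{C_0P}{J(t)}+\frac12.
\]
\item[(ii)] If $[t-\sigma,t]$ is quiet, then $M(t+T)\gtrsim P/J(t)^2$ and $m(t+T)\gtrsim P/J(t)$.
\item[(iii)] If $t-2\sigma>-T$, $[t-2\sigma,t]$ is quiet and $J(t)^2\le P/H$, then $t+2T$ is quiet.
\end{itemize}
\end{lem}

\begin{proof}
(i) Insert \eqref{Vlower} into \eqref{Supper} and integrate, noting that $H^2P^{-5/4}=o(1)$.

(ii) By \eqref{G2}, the source during $[t-\sigma,t]$ contributes $\lesssim1$ to $V_1(t,z)$. By \eqref{G1} and \eqref{V0}, the rest of $V_0+V_1$ is $\lesssim J(t)z$. Thus \eqref{V2} gives
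\[
V(t,z)\lesssim1+(J(t)+o(1))z.
\]
Comparing with \eqref{B} at $z=H$, we find $J(t)\gtrsim\kappa$. So the term $o(1)$ can be absorbed, and
\begin{equation}\label{linear}
J(t)\gtrsim\kappa,\qquad J(t)z\lesssim V(t,z)\lesssim1+J(t)z\quad(0\le z\le H).
\end{equation}
Recall that $|v-V|\le1$. There is therefore $B=B(n,K)\ge1$ such that $1\le v(t,z)\lesssim1$ on the interval $[B/J(t),2B/J(t)]$, which lies in $[0,H]$ for large $p$. By \eqref{fbound}, $S(t+T,z)\gtrsim P$ on this interval, and (ii) follows.

(iii) The estimates \eqref{linear} hold at each time $t'\in[t-\sigma,t]$. For such $t'$,
\[
0\le J(t')-J(t',t-2\sigma)\le2\sigma^{-1/2}\ll\kappa.
\]
By \eqref{harnack} with $r=t-2\sigma$, it follows that $J\lesssim J(t')\lesssim J$, where $J:=J(t)$. The argument of (ii), with a larger $B$, now gives
\[
S\gtrsim P\quad\mbox{on }[t+T-\sigma,t+T]\times[B/J,2B/J].
\]
By \eqref{G3}, for $z\le H$,
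\[
V(t+T,z)\gtrsim\frac PJ\min\Big\{z,\frac1J\Big\}\ge\min\big\{\sqrt{PH}\,z,\ H\big\}.
\]
Finally, \eqref{Supper} and \eqref{scales} yield
\[
M(t+2T)\lesssim H^{-1}+PH^{3-n}+H^2P^{-5/4}=o(1).\qedhere
\]
\end{proof}

\subsection{The displacement of the front}

\begin{lem}\label{lem:front}
Assume that \eqref{B} holds for all $t^*$. If $0\le t'<t''\le t'+3T$, then
\[
\frac{h(t''/T)-h(t'/T)}\mu=\frac{1+o(1)}P\int_{t'}^{t''}m(t)\,dt+O_d(P).
\]
\end{lem}

\begin{proof}
Let $s$ denote the original time, and put
\[
\Psi(s)=\int_{g(s)}^{h(s)}e^{-\sqrt d(h(s)-x)}u(s,x)\,dx.
\]
Two integrations by parts and the Stefan condition give
\[
\Psi'+\frac{h'}\mu=\int_g^he^{-\sqrt d(h-x)}f(u(s-1,x))\,dx-\sqrt d\,h'\Psi-e^{-\sqrt d(h-g)}u_x(s,g).
\]
By \eqref{apriori}, the right side differs by at most $C_p(\mu+e^{-\sqrt dL})\le1$ from
\[
P\int_0^\infty e^{-\alpha z}S(Ts,z)\,dz=P\big[(1+o(1))\,m(Ts)+o(1)\big].
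\]
Here we used $\alpha H\ll1$, \eqref{crude} and \eqref{far}. Next, \eqref{G2}, \eqref{V0}, \eqref{crude} and \eqref{V2} give $V\lesssim_dP+z$. Hence, by \eqref{vV},
\[
0\le\Psi(s)\le\frac1P\int_0^\infty e^{-\alpha z}V(Ts,z)\,dz+C_p\big(\mu+Le^{-\sqrt dL}\big)\lesssim_dP.
\]
It remains to integrate over $s\in[t'/T,t''/T]$.
\end{proof}

\section{Long time behavior of the free boundaries}\label{sec:long}

We now show that pulses and quiet intervals alternate forever. In the next statement $t_k$ marks the end of a pulse. Put
\[
\delta=\frac1{2+d}.
\]

\begin{prop}\label{prop:main}
There are $C_1=C_1(n,K)$ and positive constants $\kappa,y_-,y_+$ depending only on $n,K,d$, with the following property. For every solution of \eqref{p}, \eqref{data}, condition \eqref{B} holds for all $t^*$, and there are times
\[
t_0=T+\gamma,\qquad t_{k+1}-t_k-2T\in\{\gamma,D\},
\]
such that, with $y_{-1}=\lambda$ and $y_k=J(t_k+T,t_k)$, we have for all $k\ge0$:
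\begin{itemize}
\item[(a)] $[t_k,t_k+T-W]$ is quiet, and $y_-\le y_k\le y_+$;
\item[(b)] $M\lesssim Py_k^{-2}$ and $m\lesssim Py_k^{-1}$ on $[t_k,t_{k+1}]$, while $M\gtrsim Py_k^{-2}$ and $m\gtrsim Py_k^{-1}$ on $[t_k+(2-\delta)T,\ t_k+2T-W]$;
\item[(c)] $\frac16e^{-2d}y_{k-1}+C_1^{-1}\delta e^{-d}y_{k-1}^{-2}\le y_k\le e^{-2d}y_{k-1}+C_1e^{-d}y_{k-1}^{-2}$.
\end{itemize}
\end{prop}

Let us describe the obstacle first. Modulo the period $2T$, Lemma \ref{lem:rules} allows a quiet interval to lose a length $D$ at its left end in each cycle, and it guarantees only the smaller gain $\gamma$ at its right end. We show that a loss greater than $\gamma$ can occur only if a short quiet interval is created one delay later. This short interval grows, and within $N+1$ cycles it compensates for the loss. The argument is reminiscent of the bounds on the width of ignition fronts in \cite{NR,MRS}.

\begin{proof}
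The constant $C_1$ will come from Lemma \ref{lem:rules} and \eqref{harnack}, and will not depend on $\kappa$, $y_\pm$ or $d$. Choose $y_-\in(0,e^{-d}]$ below the minimum of the left side of (c) over $y_{k-1}>0$. Choose $y_+\ge1$ with
\[
(1-e^{-2d})y_+\ge C_1e^{-d}y_-^{-2}.
\]
Then $y_{-1}\in[y_-,y_+]$, and (c) shows that $y_{k-1}\in[y_-,y_+]$ implies $y_k\in[y_-,y_+]$.

By \eqref{G1}, \eqref{harnack} and \eqref{V0}, there is $c_*=c_*(n,K,d)>0$ such that, for $z\le\ell P$ and any $r\ge0$,
\begin{equation}\label{kappa}
V(t,z)\ge
\begin{cases}
c_*\lambda z, & -T\le t\le3T,\\
c_*J(r+T,r)z, & r+T\le t\le r+4T.
\end{cases}
\end{equation}
We fix $\kappa=c_*y_-$.

We shall write $t_k=(2k+1)T+R_k$, where $R_k=(k+1)\gamma$ for $k\le0$, and $R_{k+1}-R_k\in\{\gamma,D\}$ is to be chosen for $k\ge0$. Note that $R_k-R_{k-N}\le W-2D$. Let
\[
E_k=\{s\in\R:\ (2k+2)T+s\mbox{ is quiet}\}.
\]
We prove by induction on $k\ge0$ that
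\begin{equation}\label{IH}
\begin{gathered}
[R_k-T,R_{k-N}]\subset E_k,\qquad y_-\le y_k\le y_+,\\
M\gtrsim Py_+^{-2}\quad\mbox{on }[t_k-3W,t_k-2W].
\end{gathered}
\end{equation}
This contains (a). Assertions (b) and (c) will be obtained on the way. There are six steps.

\smallskip
{\it Step 1. The first pulse.}
By \eqref{kappa}, condition \eqref{B} holds with $t^*=3T$. We have $J(t)=\lambda$ for $t\le0$ and $J(t)\ge\lambda/2$ for $t\le\gamma$. Lemma \ref{lem:rules}(i), (ii) give
\[
M\lesssim P\lambda^{-2}\ \mbox{ on }(0,t_0],\qquad M\gtrsim P\lambda^{-2}\ \mbox{ on }(0,T].
\]
Lemma \ref{lem:rules}(iii), applied for $t\in[\gamma-T,0]$, gives $[R_0-T,0]\subset E_0$, and $R_{-N}\le0$. Finally,
\[
y_0=j(2T+\gamma)+\int_0^{t_0}\rho(t_0+T-s)M(s)\,ds.
\]
The first term lies between $\frac16e^{-2d}\lambda$ and $e^{-2d}\lambda$. Since $d\delta\le1$, we have
\begin{equation}\label{rho}
\rho(s)\le\frac{e^{-d}}{PT}\ \mbox{ for }s\ge T,\qquad
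\rho(s)\gtrsim\frac{e^{-d}}{PT}\ \mbox{ for }T\le s\le(1+2\delta)T.
\end{equation}
So the integral is $\lesssim e^{-d}\lambda^{-2}$, and its part over $[(1-\delta)T,T]$ is $\gtrsim\delta e^{-d}\lambda^{-2}$. This proves (c) and \eqref{IH} for $k=0$.

From now on assume \eqref{IH} for the indices $0,\dots,k$. By \eqref{kappa} with $r=t_0,\dots,t_k$, condition \eqref{B} holds with $t^*=t_k+4T$. This covers all uses of Lemma \ref{lem:rules} and \eqref{crude} below.

\smallskip
{\it Step 2. The slope after a pulse.}
The last part of \eqref{IH} gives
\begin{equation}\label{Jbig}
J(t)\gtrsim_dP/\sqrt W\gg1\quad\mbox{for }|t-t_k|\le W.
\end{equation}
By Lemma \ref{lem:rules}(i), $M\lesssim_dW/P$ on $[t_k+T-W,t_k+T+W]$. By (a), this bound holds on the whole of $[t_k,t_k+T+W]$. Since $W\ll P\sqrt\sigma$, we obtain
\begin{equation}\label{Jold}
J(t)=J(t,t_k)+o(1)\quad\mbox{for }t_k+\sigma\le t\le t_k+T+W.
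\end{equation}
Combining \eqref{Jbig} and \eqref{Jold} with \eqref{harnack} and $y_k\in[y_-,y_+]$, we find
\begin{align}
J(t)&\ge y_k/2&&\mbox{for }t_k-W\le t\le t_k+T+W,\label{Jlow}\\
J(t)&\lesssim y_k&&\mbox{for }t_k+(1-\delta)T\le t\le t_k+T+W.\label{Jup}
\end{align}
The constant in \eqref{Jup} is independent of $d$, because $(1-\delta)^{-3/2}e^{d\delta}\le2^{3/2}e$.

\smallskip
{\it Step 3. The choice of $R_{k+1}$.}
A \emph{seed} in cycle $k$ is an interval
\[
[a,a+4\sigma]\subset E_k\quad\mbox{with}\quad R_k-D\le a\le R_k+2\sigma.
\]
Set $R_{k+1}=R_k+D$ if there is a seed, and $R_{k+1}=R_k+\gamma$ otherwise. We claim that
\begin{equation}\label{Jsmall}
J(t)^2\le P/H\quad\mbox{for }t_k+R_{k+1}-R_k\le t\le t_k+T.
\end{equation}
By \eqref{Jold} it suffices to show $J(t,t_k)\ll\sqrt{P/H}$. We have $j\le1$, and by \eqref{crude} the times $s\le t-D$ contribute $\lesssim_dP/\sqrt D\ll\sqrt{P/H}$ to $J(t,t_k)$. This proves the claim when there is a seed.

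Suppose that there is no seed, and let $r\in[t_k-D,t_k]$. Then there is $t'\in[r+2\sigma,r+6\sigma]$ such that $t'+T$ is not quiet. Lemma \ref{lem:rules}(i) gives
\[
\rho(6\sigma)\int_r^{r+\sigma}M(s)\,ds\le J(t')\le\sqrt{2C_0P}.
\]
So the mean of $M$ over $[r,r+\sigma]$ is $\lesssim\sqrt{P\sigma}$. Covering $[t_k-D,t_k]$ by consecutive intervals of this kind, we get for $t\ge t_k+\gamma$ that
\[
\int_{t_k-D}^{t_k}\rho(t-s)M(s)\,ds\lesssim\sqrt{P\sigma/\gamma}\ll\sqrt{P/H}.
\]
This proves \eqref{Jsmall} in both cases.

The interval $[t_k,(2k+2)T+R_{k-N}]$ is quiet by \eqref{IH}, and $\gamma>2\sigma$. Lemma \ref{lem:rules}(iii) and \eqref{Jsmall} therefore give
\begin{equation}\label{old}
[R_{k+1}-T,R_{k-N}]\subset E_{k+1}.
\end{equation}

\smallskip
{\it Step 4. Growth of quiet intervals.}
Let $b-a\ge4\sigma$ and $w=\min\{2(b-a),\gamma\}$. We claim that
\begin{equation}\label{grow}
[a,b]\subset E_k\cap[R_k-W,R_k+W]\quad\Longrightarrow\quad[a+2\sigma,b+w]\subset E_{k+1}.
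\end{equation}
By \eqref{Jup}, $J((2k+2)T+s)\lesssim y_+$ for $s\in[a,b]$. Hence Lemma \ref{lem:rules}(iii) gives $[a+2\sigma,b]\subset E_{k+1}$, and Lemma \ref{lem:rules}(ii) gives
\[
M((2k+3)T+s)\gtrsim_dP\quad\mbox{for }s\in[a+\sigma,b].
\]
The interval $[\max\{a+\sigma,b-w\},\,b-\sigma]$ has length at least $w/4$. Each of its points precedes each $s\in[b,b+w]$ by an amount between $\sigma$ and $2w$. Thus
\[
J((2k+3)T+s)\gtrsim_dP/\sqrt w\ge\sqrt{P\Lambda}\quad\mbox{for }s\in[b,b+w].
\]
By Lemma \ref{lem:rules}(i), $(2k+4)T+s$ is quiet for these $s$. This proves \eqref{grow}. The same proof gives \eqref{grow} with $k$ replaced by any $l\in\{0,\dots,k\}$.

\smallskip
{\it Step 5. Compensation of the loss in cycle $i=k-N$.}
In view of \eqref{old}, the first part of \eqref{IH} for $k+1$ will follow from
\begin{equation}\label{repay}
[R_i,R_{i+1}]\subset E_{k+1}.
\end{equation}
Applying \eqref{grow} to $[R_i-\gamma,R_i]$ gives $[R_i,R_i+\gamma]\subset E_{k+1}$. This is \eqref{repay}, unless $i\ge0$ and cycle $i$ has a seed $[a_i,b_i]$. In that case define, for $i\le l\le k$,
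\[
a_{l+1}=a_l+2\sigma,\qquad b_{l+1}=\min\big\{R_i+D,\ b_l+\min\{2(b_l-a_l),\gamma\}\big\}.
\]
By \eqref{scales}, $a_l\le R_i+2(N+2)\sigma\le R_i+\gamma$ for all $l\le k+1$. It follows that all these intervals have length at least $4\sigma$. Also, for $l\le k$,
\[
[a_l,b_l]\subset[R_i-D,R_i+D]\subset[R_l-W,R_l+W].
\]
Repeated use of \eqref{grow} shows that $[a_{k+1},b_{k+1}]\subset E_{k+1}$.

Until the right end reaches $R_i+D$, the length at least doubles in each step as long as it is below $\gamma/2$. This phase lasts at most $2\Lambda$ steps. Afterwards the right end advances by $\gamma$ in each step. Since $b_i\ge R_i-D$ and $(N-2\Lambda)\gamma>2D$, we must have $b_{k+1}=R_i+D=R_{i+1}$. Thus $[R_i+\gamma,R_{i+1}]\subset E_{k+1}$, and \eqref{repay} holds.

\smallskip
{\it Step 6. The next pulse.}
On $[t_k+T-W,t_{k+1}]$ the upper bounds in (b) follow from Lemma \ref{lem:rules}(i) and \eqref{Jlow}. On $[t_k,t_k+T-W]$ they follow from (a) and \eqref{mquiet}. The lower bounds follow from (a), \eqref{Jup} and Lemma \ref{lem:rules}(ii). The interval on which they hold contains $[t_{k+1}-3W,t_{k+1}-2W]$, so we have the last part of \eqref{IH} for $k+1$.

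Finally,
\[
y_{k+1}=J(t_{k+1}+T,t_k)+\int_{t_k}^{t_{k+1}}\rho(t_{k+1}+T-s)M(s)\,ds.
\]
By \eqref{harnack}, $D\ll T$ and $3^{3/2}<6$, the first term lies between $\frac16e^{-2d}y_k$ and $e^{-2d}y_k$. By (b) and \eqref{rho}, the integral is $\lesssim e^{-d}y_k^{-2}$ and $\gtrsim\delta e^{-d}y_k^{-2}$. This is (c) for $k+1$, and it implies $y_{k+1}\in[y_-,y_+]$. All constants and thresholds were independent of $k$, so the induction is complete.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:pulse}.}
The lower bound on $u$ is in Lemma \ref{lem:wake}. Let
\[
\Delta_k=h(t_{k+1}/T)-h(t_k/T).
\]
Proposition \ref{prop:main}(b) and Lemma \ref{lem:front} give
\begin{equation}\label{Delta}
\frac{\delta\mu p^{2/3}}{y_k}\lesssim\Delta_k\lesssim\frac{\mu p^{2/3}}{y_k}.
\end{equation}
Each cycle lasts between $2$ and $3$ units of the original time, and $y_k\in[y_-,y_+]$. This proves the bounds on $h(t)/t$. The interval $[t_k,t_k+T/2]$ is quiet, so \eqref{mquiet} and Lemma \ref{lem:front} give
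\[
h\big(t_k/T+\tfrac12\big)-h(t_k/T)\lesssim\mu P^{3/2}=\mu p^{1/2}.
\]
Hence $\liminf_{t\to\infty}h'(t)\lesssim\mu p^{1/2}$. The statements for $-g$ follow by the reflection $x\mapsto-x$, which preserves $\mathcal X_L$.

Now assume {\bf(F3)}. By parabolic estimates, every sequence of time translates of $u$, with times tending to infinity, has a subsequence converging locally uniformly to a bounded solution $U$ of \eqref{cauchy} on $\R^2$, with $\tau=1$. By Lemma \ref{lem:wake}, $U\gtrsim_dp^{1/4}$, and the formula for $f$ gives $u^*\gtrsim_dp^{1/4}$. In this range $|f'|\le d/2$. Duhamel's formula yields
\[
\sup|U-u^*|\le d^{-1}\sup|f(U)-f(u^*)|\le\tfrac12\sup|U-u^*|.
\]
Thus $U\equiv u^*$, and $u\to u^*$ locally uniformly. \hfill$\Box$

\section{Spreading solutions without asymptotic speed}\label{sec:chaos}

In this section we assume {\bf(F1)} or {\bf(F3)} with $d\ge2$. We fix $\phi\in\mathcal X_L$ and let $\lambda$ vary in $[e^{-d},1]$.

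\subsection{Reduction to an interval map}
On a logarithmic scale, Proposition \ref{prop:main}(c) is a perturbation of the map
\[
\Phi(X)=\max\{X-6,\,-2X\}.
\]
The times $t_k$ may jump as $\lambda$ varies, so we first replace $y_k$ by a continuous quantity.

\begin{lem}\label{lem:X}
There are continuous functions $X_k:[e^{-d},1]\to\R$, $k\ge-1$, such that $X_{-1}(\lambda)=1+\frac3d\ln\lambda$ and
\[
\tfrac12y_k\le e^{d(X_k-1)/3}\le2y_k,\qquad|X_{k+1}-\Phi(X_k)|\lesssim\frac{\ln d}d.
\]
\end{lem}

\begin{proof}
Let $\chi(t)=\min\{1,(M(t)-1)_+\}$. Define $\tilde t_0=t_0$ and
\[
\tilde t_{k+1}=\tilde t_k+\Big(2-\frac\delta2\Big)T+\int_{\tilde t_k+(2-\delta/2)T}^{\tilde t_k+(2+\delta/2)T}\chi(t)\,dt.
\]
By Lemma \ref{lem:wp}, each $\tilde t_k$ is continuous in $\lambda$. We claim that $t_k-2W\le\tilde t_k\le t_k$. Suppose that this holds for some $k$. Then the lower limit of integration lies in $[t_k+(2-\delta)T,t_k+2T-W]$, where $\chi=1$ by Proposition \ref{prop:main}(b). The upper limit lies in $[t_{k+1},t_{k+1}+T-W]$, where $\chi=0$. Hence $t_k+2T-W\le\tilde t_{k+1}\le t_{k+1}$, which proves the claim.

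Put $\tilde y_{-1}=\lambda$ and $\tilde y_k=J(\tilde t_k+T,\tilde t_k+T/2)$ for $k\ge0$. These are continuous in $\lambda$. Since $[t_k,\tilde t_k+T/2]$ is quiet, \eqref{harnack} gives
\[
\tilde y_k=J(\tilde t_k+T,t_k)+o(1)=(1+o(1))y_k.
\]
Taking logarithms in Proposition \ref{prop:main}(c), we get
\[
\big|\ln\tilde y_{k+1}-\max\{\ln\tilde y_k-2d,\ -2\ln\tilde y_k-d\}\big|\lesssim\ln d.
\]
The functions $X_k=1+\frac3d\ln\tilde y_k$ have the required properties.
\end{proof}

\subsection{Prescribing slow and fast stages}
Let $I_0=[-1,1]$ and $I_1=[-3,-2]$. The following is the classical covering argument for interval maps, as in \cite{LY}, applied to approximate orbits.

\begin{lem}\label{lem:symbol}
There is $d_1=d_1(n,K)$ such that the following holds for $d\ge d_1$. For every sequence $(\omega_i)_{i\ge0}$ in $\{0,1\}$ with $\omega_0=0$, there is $\lambda\in[e^{-d},1]$ such that
\begin{itemize}
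\item[(i)] $X_{6i-1}(\lambda)\in I_{\omega_i}$ for all $i\ge0$;
\item[(ii)] if $\omega_i=\omega_{i+1}=0$, then $X_k(\lambda)\in I_0$ for $6i-1\le k\le6i+5$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $d_1$ so that the error in Lemma \ref{lem:X} is at most $1/64$. Since $\Phi$ has Lipschitz constant $2$,
\[
|X_{k+l}-\Phi^l(X_k)|<1\quad\mbox{for }1\le l\le6.
\]
Suppose that $X_k$ maps a compact interval $\Sigma$ onto $I$, and that $\Phi^l(I)\supset[a-1,b+1]$ for some $l\le6$. By the intermediate value theorem $X_{k+l}(\Sigma)\supset[a,b]$. Therefore $X_{k+l}$ maps some compact subinterval of $\Sigma$ exactly onto $[a,b]$.

The successive images of $I_0$ and $I_1$ under $\Phi$ are
\begin{align*}
I_0&\to[-2,2]\to[-4,4]\to[-4,8]\to[-4,8]\to\cdots,\\
I_1&\to[4,6]\to[-2,0]\to[0,4]\to[-4,0]\to[0,8]\to[-4,2].
\end{align*}
Thus we can pass from $I_0$ to $I_0$ with $l=1$, and from either interval to either interval with $l=6$. Start with $\Sigma=[e^{-2d/3},1]$, which $X_{-1}$ maps onto $I_0$. To go from $I_{\omega_i}$ to $I_{\omega_{i+1}}$, use six passages with $l=1$ if $\omega_i=\omega_{i+1}=0$, and one passage with $l=6$ otherwise. We obtain a nested sequence of nonempty compact intervals, and any $\lambda$ in their intersection has the stated properties.
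\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
By \eqref{Delta} and Lemma \ref{lem:X}, there is $C_2=C_2(n,K)$ such that
\[
\Delta_k\le C_2\,e^{2d/3}\mu p^{2/3}\ \mbox{ if }X_k\in I_0,\qquad
\Delta_k\ge\frac{e^d\mu p^{2/3}}{C_2(2+d)}\ \mbox{ if }X_k\in I_1.
\]
Set
\[
c_1=C_2\,e^{2d/3}\mu p^{2/3},\qquad c_2=\frac{e^d\mu p^{2/3}}{18\,C_2(2+d)}.
\]
Since $C_2$ is independent of $d$, we can choose $d_0\ge\max\{2,d_1\}$ so that $c_2\ge Ac_1$ for all $d\ge d_0$.

Let $\lambda$ correspond to a sequence $\omega$ as in Lemma \ref{lem:symbol}. For $i\ge1$, call $[t_{6i-1}/T,\,t_{6i+5}/T]$ the $i$-th stage. It lasts between $12$ and $18$ units of time. The mean of $h'$ over this stage is at most $c_1$ if $\omega_i=\omega_{i+1}=0$, and at least $c_2$ if $\omega_i=1$. In every case it is bounded independently of $i$, by \eqref{Delta}.

The sequence $(0,0,0,\dots)$ gives (i), and $(0,1,1,\dots)$ gives (ii). Now let $\omega$ consist of alternating runs of zeros and ones, where the $r$-th run is at least $r$ times as long as all the earlier runs together. Evaluating $h(t)/t$ at the ends of the runs, we obtain
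\[
\liminf_{t\to\infty}\frac{h(t)}t\le c_1,\qquad\limsup_{t\to\infty}\frac{h(t)}t\ge c_2\ge Ac_1.
\]
Both limits are positive and finite by Theorem \ref{thm:pulse}. There are uncountably many such sequences, and different sequences give different values of $\lambda$ because $I_0\cap I_1=\emptyset$. This proves (iii). \hfill$\Box$

\end{document}
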